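# A short proof of the Bonet–Kalmes–Peris theorem on backward shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonet, Kalmes and Peris characterized the transitive, mixing and sequentially hypercyclic backward shifts on Köthe coechelon spaces and, more generally, on LF-spaces with a stepwise Schauder basis. We give a short proof of their theorem in full generality. It rests on two observations. First, transitivity and mixing depend only on the index sets on which the space has an unbounded element, so passing between the inductive limit and its steps is immediate. Second, although no step need be invariant, the vectors whose orbit stays in a given step form an invariant Fréchet space, where Birkhoff's theorem applies. We also answer their question about topologically ergodic shifts on nuclear coechelon spaces.

## 1. The theorem and earlier proofs

Let $\mathbb K=\mathbb R$ or $\mathbb C$ and $\mathbb N=\{1,2,\dots\}$. Intervals are intervals of integers, and operations on sequences are coordinatewise. We write $e_j$ for the unit vectors of $\mathbb K^{\mathbb N}$ and put
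$$P_sx=\sum_{j\le s}x_je_j,\qquad Bx=(x_2,x_3,\dots).$$

A subset of $\mathbb N$ is *thick* if it contains arbitrarily long intervals. It is *syndetic* if its complement is not thick, that is, if for some $k$ it meets every interval $[t,t+k]\subset\mathbb N$.

The *return sets* of an operator $T$ are the sets $\{n\in\mathbb N:T^nU\cap U'\ne\emptyset\}$, where $U,U'$ are non-empty and open. The operator is *transitive*, *mixing* or *topologically ergodic* if all return sets are non-empty, cofinite or syndetic, respectively. It is *hypercyclic* if some orbit is dense. It is *sequentially hypercyclic* if there is an orbit such that every vector is the limit of a sequence from that orbit.

Let $V=(v^{(m)})_{m\in\mathbb N}$ be a decreasing sequence of strictly positive weights, and let $p\in\{0\}\cup[1,\infty)$. The *Köthe coechelon space* $k_p(V)$ is the locally convex inductive limit of the Banach spaces $\{x:xv^{(m)}\in\ell_p\}$, with $c_0$ in place of $\ell_p$ when $p=0$. Let $\bar V$ be the set of sequences $\bar v\ge0$ such that $\bar v/v^{(m)}$ is bounded for every $m$. Let $\lambda_2(A(V))$ be the Fréchet space defined by the norms $\|x/v^{(m)}\|_2$, $m\in\mathbb N$. A continuous linear map is *Montel* if it maps bounded sets to relatively compact sets.

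The main theorem of Bonet, Kalmes and Peris is the following.

**Theorem A** ([1, Theorem 3.2]). *Suppose that $B$ is a continuous operator on $k_p(V)$.*

**(a)** *$B$ is transitive if and only if $\liminf_j v^{(m)}_j=0$ for some $m$.*

**(b)** *$B$ is sequentially hypercyclic if and only if it is hypercyclic, if and only if some $v^{(m)}$ tends to $0$ along a thick set.*

**(c)** *The following are equivalent:*

- (i) *$B$ is mixing;*
- (ii) *for every infinite $I\subset\mathbb N$ there is $m$ with $\liminf_{I\ni j\to\infty}v^{(m)}_j=0$;*
- (iii) *$\bar V\subset c_0$;*
- (iv) *the inclusion $\ell_2\to k_2(V)$ is well defined and compact;*
- (v) *the inclusion $\lambda_2(A(V))\to\ell_2$ is well defined and Montel.*

**(d)** *If there is $m$ such that $\{j:v_j^{(m)}<\varepsilon\}$ is syndetic for every $\varepsilon>0$, then $B$ is topologically ergodic.*

We also prove the general version. Let $E_1\subset E_2\subset\cdots$ be Fréchet spaces with continuous inclusions and a common Schauder basis $(e_j)$, and let $E=\operatorname{ind}_mE_m$. The coefficients of a vector do not depend on the step in which it is expanded. We therefore regard $E$ as a subspace of $\mathbb K^{\mathbb N}$, and the shift associated with the basis is $B$.

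**Theorem B.** *Suppose that $B$ is a continuous operator on $E$. Call $I\subset\mathbb N$ **large** if, for some $m$, we have $e_j\to0$ in $E_m$ along an infinite subset of $I$.*

**(a)** *$B$ is transitive if and only if $\mathbb N$ is large.*

**(b)** *$B$ is sequentially hypercyclic if and only if it is hypercyclic, if and only if $e_j\to0$ in some $E_m$ along a thick set.*

**(c)** *$B$ is mixing if and only if every infinite set is large.*

**(d)** *$B$ is topologically ergodic if and only if every thick set is large. This holds in particular if there is $m$ such that $\{j:e_j\in W\}$ is syndetic for every zero neighbourhood $W$ of $E_m$.*

**(e)** *If $B$ is mixing, then it is sequentially hypercyclic.*

This is [1, Corollary 2.5 and Propositions 2.7–2.9], except for the equivalence in (d). That equivalence is due to Choe and Ju [2, Corollary 3.3] and answers the first open problem of [1].

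### Earlier work

The metrizable case goes back to Salas [9] and Grosse-Erdmann [3]. Rong [8] characterized mixing shifts on barrelled sequence spaces. The only complete proof of Theorem A that I know is the one in [1]. The recent paper [2] takes [1, Proposition 2.4] as an input and repeats its argument for pseudo-shifts.

### What is new

The contribution is the proof, which compares with that of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Passing from $E$ to a step | Renorming every step, building a neighbourhood $\sum 2^{-m}U_m$, and estimating decompositions | Lemma 1, and the fact that each vector lies in a step |
| Sequential hypercyclicity | Peris's criterion for non-metrizable spaces [7], checked along recursively constructed exponents | Reduction to transitivity on an invariant Fréchet space |
| Topological ergodicity | A separate argument | The same lemma as for transitivity and mixing, as in [2] |
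| Conditions (iv) and (v) | The projective description of $k_2(V)$, duality, and a theorem of Dierolf and Domański on Montel maps | One partition of the indices |
| Mixing implies hypercyclicity | Piecewise syndetic sets and finite block decompositions | A nested sequence of syndetic sets |

Beyond elementary facts, our proof of Theorem A uses only Baire's theorem and the weak compactness of the unit ball of $\ell_2$. Theorem B(e), which is not needed for Theorem A, also uses Grothendieck's factorization theorem, as it does in [1]. No result of [1], [2] or [7] is assumed.

Three ingredients are retained from [1] in shortened form: the classical perturbation argument in Lemma 2, the necessity argument in (b), and the final diagonal choice in (e).

The second open problem of [1] asks for a nuclear $k_p(V)$ on which $B$ is topologically ergodic but not sequentially hypercyclic. Theorem C in Section 5 shows that there is none. To my knowledge this is new.

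## 2. Three lemmas

Recall that a locally convex space is *barrelled* if every barrel (closed, absolutely convex, absorbing set) is a zero neighbourhood. Call a locally convex space $X\subset\mathbb K^{\mathbb N}$ *admissible* if it is barrelled, has continuous coordinates, contains every $e_j$, and satisfies $P_sx\to x$ for all $x\in X$. In such a space the finite sequences are dense, and $x_je_j\to0$ for every $x\in X$.

Fréchet spaces are barrelled by Baire's theorem, so each $E_m$ is admissible. So is $E$. Indeed, a barrel in $E$ meets each step in a barrel, and is therefore a zero neighbourhood by the definition of the inductive topology. The other properties pass directly from the steps to $E$.

**Lemma 1.** *For admissible $X$ and $I\subset\mathbb N$, the following are equivalent:*

1. *some $x\in X$ is unbounded on $I$;*
2. *every zero neighbourhood of $X$ contains $e_j$ for infinitely many $j\in I$.*

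*If they fail, then $W_I=\{x\in X:|x_j|\le\frac12\text{ for all }j\in I\}$ is a zero neighbourhood.*

*Proof.* Let $x$ be unbounded on $I$, and let $W$ be a balanced zero neighbourhood. For infinitely many $j\in I$ we have both $|x_j|\ge1$ and $x_je_j\in W$, and hence $e_j\in W$.

If instead every $x\in X$ is bounded on $I$, then $W_I$ is a barrel, hence a zero neighbourhood. It contains no $e_j$ with $j\in I$. ∎

We say that $I$ is *large for $X$* when these conditions hold. This is unaffected by finite changes of $I$. Since $E=\bigcup_mE_m$, condition 1 gives the first equivalence below. Since the steps are metrizable, condition 2 gives the second:
$$I\text{ is large for }E\iff I\text{ is large for some }E_m\iff I\text{ is large in the sense of Theorem B}.\tag{1}$$

**Lemma 2.** *Let $B$ be a continuous operator on an admissible space $X$. A set $I\subset\mathbb N$ meets every return set if and only if $I+s$ is large for $X$ for every $s\ge1$.*

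*Proof.* Suppose that $I+s$ is not large for $X$. Then the open sets $U=\operatorname{int}W_{I+s}$ and $U'=\{x:|x_s|>1\}$ are non-empty. Since $(B^nx)_s=x_{n+s}$, we have $B^nU\cap U'=\emptyset$ for all $n\in I$.

Conversely, let $U,U'$ be non-empty and open. Choose $s\geq 1$ and vectors $x\in U$, $y\in U'$ supported in $[1,s]$. The operator $Q=\sum_{l=1}^sy_lB^{s-l}$ is continuous, so $Q^{-1}(U-x)$ is a zero neighbourhood. As $I+s$ is large for $X$, there is $n\in I$ with $n\ge s$ such that
$$z=x+Qe_{n+s}=x+\sum_{l=1}^sy_le_{n+l}\in U.$$
Then $B^nz=y\in U'$. ∎

The next proof uses the space of $C^\infty$-vectors of $B$, viewed as an unbounded operator on $E_m$. This construction is standard for closed operators; see [5] for a use in linear dynamics. Transferring a dense orbit from a densely embedded Fréchet space is also standard, and the criterion in [7] was designed for situations where no such space is apparent. The point here is that for hypercyclic shifts one always exists.

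**Lemma 3.** *Let $B$ be a continuous operator on $E$. Suppose there is $m$ such that $\{j:e_j\in W\}$ is thick for every zero neighbourhood $W$ of $E_m$. Then $B$ is sequentially hypercyclic on $E$.*

*Proof.* Let
$$F=\{x\in E_m:B^nx\in E_m\text{ for all }n\ge0\},$$
with the coarsest topology making all the maps $B^n:F\to E_m$, $n\ge 0$, continuous. Then $B$ is a continuous operator on $F$.

The map $x\mapsto(B^nx)_{n\ge0}$ identifies $F$ with the subspace of $\prod_{n\ge0}E_m$ defined by the equations $y^{(n+1)}_j=y^{(n)}_{j+1}$. This subspace is closed, so $F$ is a Fréchet space. It has continuous coordinates and contains every $e_j$. For $x\in F$ and fixed $n$,
$$B^nP_sx=P_{s-n}B^nx\longrightarrow B^nx\quad\text{in }E_m\qquad(s\to\infty).$$
Thus $F$ is admissible, and in particular separable.

A basic zero neighbourhood of $F$ has the form $\{x\in F:x,Bx,\dots,B^kx\in W\}$, where $W$ is a zero neighbourhood of $E_m$. It contains $e_j$ whenever $j>k$ and $e_{j-k},\dots,e_j\in W$. By hypothesis this happens for infinitely many $j$. Hence every set $\mathbb N+s$ is large for $F$, and $B$ is transitive on $F$ by Lemma 2.

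Now apply Birkhoff's argument. If $(U_i)$ is a countable base of non-empty open sets of $F$, the open sets $\bigcup_nB^{-n}U_i$ are dense in $F$. By Baire's theorem they have a common point $x$, and the orbit of $x$ is dense in $F$.

For each $r\ge m$ the inclusion $F\to E_r$ is continuous, and its range is dense because it contains the finite sequences. So the orbit of $x$ is dense in the metrizable space $E_r$. Every vector of $E$ is therefore the limit of a sequence from this orbit in some $E_r$, and hence in $E$. ∎

## 3. Proof of Theorem B

**(a), (c), (d).** A subset of $\mathbb N$ is non-empty, cofinite or syndetic exactly when it meets $\mathbb N$, every infinite set or every thick set, respectively. Each of these three families of test sets is invariant under left and right translations, up to finite changes. The three equivalences thus follow from Lemma 2 and (1).

For the last assertion of (d), note that a thick set meets a syndetic set in infinitely many points. So the hypothesis makes every thick set large for $E_m$.

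**(b).** Sequential hypercyclicity implies hypercyclicity.

Suppose that $x\in E_m$ has a dense orbit in $E$. For every $k$ the orbit meets the non-empty open set $\{y:|y_1|,\dots,|y_k|>1\}$. Hence $I=\{j:|x_j|>1\}$ is thick. Along $I$ we have $e_j=x_j^{-1}(x_je_j)\to0$ in $E_m$.

Finally, if $e_j\to0$ in $E_m$ along a thick set, then Lemma 3 applies and $B$ is sequentially hypercyclic.

**(e).** We use Grothendieck's factorization theorem in the following form: a continuous linear map from a Fréchet space into $E$ has its range in some step [6, Theorem 24.33].

Suppose that $B$ is not sequentially hypercyclic. By Lemma 3, each $E_r$ has a zero neighbourhood $W$ for which $T_r=\{j:e_j\notin W\}$ is syndetic. By Lemma 1, every element of $E_r$ is bounded on $T_r$.

We construct syndetic sets $\mathbb N=S_0\supset S_1\supset\cdots$ such that, for $m\ge1$, every element of $E_m$ is bounded on $S_m$. Given $S_{m-1}$, choose $k$ such that it meets every interval $[t,t+k]$. Then choose $r$ with $B^iE_m\subset E_r$ for $0\le i\le k$, and put
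$$S_m=S_{m-1}\cap(T_r+[0,k]).$$
This set meets $[t,t+k]$ for every $t\in T_r$, so it is syndetic. Every $x\in E_m$ is bounded on it, because $x_{t+i}=(B^ix)_t$.

Choose $j_1<j_2<\cdots$ with $j_m\in S_m$. Each $S_m$ contains all but finitely many of these indices, so every $x\in E$ is bounded on $\{j_1,j_2,\dots\}$. This infinite set is not large, and by (c) $B$ is not mixing. ∎

## 4. Proof of Theorem A

The norm of $e_j$ in the $m$-th step of $k_p(V)$ is $v_j^{(m)}$. So (a), (b), (d) and the equivalence (i)⇔(ii) are special cases of Theorem B. It remains to compare (ii) with (iii), (iv) and (v). This part does not involve $B$.

**Suppose that (ii) fails.** Then there is an infinite set $I$ on which each $v^{(m)}$ is bounded away from $0$.

- The indicator $\mathbf 1_I$ belongs to $\bar V\setminus c_0$, so (iii) fails.
- By (1) and Lemma 1, $W_I$ is a zero neighbourhood of $k_2(V)$. It contains no difference $e_i-e_j$ with distinct $i,j\in I$. Hence $\{e_j:j\in I\}$ is not precompact in $k_2(V)$, and (iv) fails.
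- The set $\{e_j:j\in I\}$ is bounded in $\lambda_2(A(V))$ but not precompact in $\ell_2$, so (v) fails.

**Suppose that (ii) holds.** Let $\varepsilon>0$ and constants $C_m>0$ be given. By (ii), only finitely many $j$ satisfy $C_mv_j^{(m)}>2^{-m}\varepsilon$ for all $m$. So there are $s$ and a partition of $\{j:j>s\}$ into possibly empty sets $J_1,J_2,\dots$ with
$$C_mv_j^{(m)}\le2^{-m}\varepsilon\qquad(j\in J_m).\tag{2}$$
Each of the three conditions follows from a suitable choice of the $C_m$.

*Condition (iii).* Given $\bar v\in\bar V$, choose $C_m$ with $\bar v\le C_mv^{(m)}$. Then (2) gives $\bar v_j\le\varepsilon$ for $j>s$.

*Condition (v).* Given a bounded set $M\subset\lambda_2(A(V))$, choose $C_m$ with $\|x/v^{(m)}\|_2\le C_m$ on $M$. Then (2) gives
$$\|x-P_sx\|_2\le\sum_m\|x\mathbf 1_{J_m}\|_2\le\varepsilon\qquad(x\in M).$$
The set $P_sM$ is bounded and finite-dimensional, and $\varepsilon$ is arbitrary. So $M$ is a relatively compact subset of $\ell_2$. In particular the inclusion is well defined. It is continuous because its domain is metrizable and it preserves bounded sets.

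*Condition (iv).* Some $v^{(m)}$ is bounded. Otherwise we could choose $j_1<j_2<\cdots$ with $v^{(k)}_{j_k}\ge1$, and then $v^{(m)}_{j_k}\ge1$ for all $k\ge m$, contrary to (ii). Thus the inclusion $\ell_2\to k_2(V)$ is well defined and continuous.

Given a continuous seminorm $q$ on $k_2(V)$, choose $C_m$ with $q(x)\le C_m\|xv^{(m)}\|_2$ on the $m$-th step. Let $D$ be the closed unit ball of $\ell_2$. For $x\in D$, the series $x-P_sx=\sum_mx\mathbf 1_{J_m}$ converges in $\ell_2$, hence in $k_2(V)$. So (2) gives
$$q(x-P_sx)\le\sum_mq(x\mathbf 1_{J_m})\le\varepsilon\qquad(x\in D).$$
Thus, in each continuous seminorm, the inclusion $D\to k_2(V)$ is uniformly approximated by maps $P_s$. These maps are continuous for the weak topology of $D$, so the inclusion is too. Since $D$ is weakly compact, its image is compact. ∎

## 5. Complements

### The nuclear problem

Bounded subsets of a Montel space or of a nuclear space are precompact (for nuclear spaces see [10, III.7]). The next theorem therefore gives a negative answer to the second open problem of [1].

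**Theorem C.** *Suppose that the bounded subsets of $k_p(V)$ are precompact. If $B$ is a continuous, topologically ergodic operator on $k_p(V)$, then it is mixing and sequentially hypercyclic.*

*Proof.* Suppose that all the sets $\{j:v_j^{(m)}>1\}$ are thick, and choose an interval $L_m$ of length $m$ in the $m$-th one. Then $L=\bigcup_mL_m$ is thick. Since $V$ is decreasing, each $v^{(m)}$ exceeds $1$ at all but finitely many points of $L$. So $L$ is not large, which contradicts Theorem B(d).

Hence $S=\{j:v_j^{(m)}\le1\}$ is syndetic for some $m$. The set $M=\{e_j:j\in S\}$ is bounded, and for some $k$ every unit vector lies in $M\cup BM\cup\dots\cup B^kM$. So $\{e_j:j\in\mathbb N\}$ is bounded, and hence precompact.

If an infinite set $I$ were not large, then $W_I$ would be a zero neighbourhood containing no difference $e_i-e_j$ with distinct $i,j\in I$. This contradicts precompactness. Now apply Theorem B(c) and (e). ∎

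### Chaos and weighted shifts

For completeness we recover the other characterizations in [1, Section 3]. The arguments here are the standard ones (compare [1] and [4, Chapter 4]).

An operator is *chaotic* if it is transitive and has dense periodic points. For a continuous shift $B$ on $k_p(V)$, the following are equivalent:

1. $B$ is chaotic;
2. $B$ has a non-zero periodic point;
3. the constant sequence $\mathbf 1$ lies in some step, that is, some $v^{(m)}$ lies in $\ell_p$ (in $c_0$ if $p=0$).

Clearly 1 implies 2. If $B^nx=x\neq0$, then $|x|+|Bx|+\dots+|B^{n-1}x|$ is a non-zero constant sequence in $k_p(V)$, so 2 implies 3.

If 3 holds, then $v^{(m)}_j\to0$, so $B$ is mixing and sequentially hypercyclic by Theorem A. For $n\ge k$, the vector $\sum_{i\ge0}e_{k+in}$ is periodic. Its distance from $e_k$ in the $m$-th step is at most the norm of $\mathbf 1-P_n\mathbf 1$, which tends to $0$. The periodic points form a linear subspace, so they are dense, and 1 holds.

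Finally, let $\psi:\mathbb N\to\mathbb N\setminus\{1\}$ be a bijection such that $\chi(j)=\psi^{j-1}(1)$ enumerates $\mathbb N$. Let $w$ be a sequence of non-zero scalars, and let $B_{w,\psi}x=(w_{\psi(j)}x_{\psi(j)})_j$ be the weighted generalized shift. Put
$$c_j=w_{\chi(1)}\cdots w_{\chi(j)},\qquad (Tx)_j=c_jx_{\chi(j)},\qquad \tilde v^{(m)}_j=v^{(m)}_{\chi(j)}/|c_j|.$$
Then $TB_{w,\psi}=BT$, and $T$ maps each step of $k_p(V)$ isometrically onto the corresponding step of $k_p(\tilde V)$. So whenever $B_{w,\psi}$ is a continuous operator on $k_p(V)$, all the criteria above apply to it with $\tilde V$ in place of $V$. This gives [1, Corollary 3.7].
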